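\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tabs}{\tau_{\mathrm{abs}}}
\newcommand{\Dmin}{D^{\min}_\infty}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Consensus\\ in the Offended Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the offended voter model, a random pair of disagreeing neighbours settles on one opinion with probability $q$ and otherwise loses the edge between them. Eichhorn, Hermann and Seiler proved that, started on the complete graph on $N$ vertices, the model ends with high probability in consensus on a connected graph of almost full minimal degree, provided that $1-q$ decays polynomially in $N$. We prove this in about one page, using two supermartingales and Markov's inequality. The proof applies whenever $q\to1$, at any speed, and gives an explicit error bound. A few more lines show that the probability of connected consensus stays bounded away from zero for every fixed $q>0$. For the complete graph, these two statements confirm a conjecture of the same authors.\\
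{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 60G42}
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
People influence their contacts, and they also drop contacts with whom they disagree. The voter model of Holley and Liggett~\cite{HL} describes only the first effect, and on a finite connected graph it always ends in agreement. Once disagreement can destroy edges, the population may instead fall apart into groups with different opinions. It is then natural to ask how rare such ruptures must be for agreement to prevail.

\paragraph*{Model}
The offended voter model is a simple setting for this question. At each step two disagreeing neighbours meet. With probability $q$ one of them converts the other, and with probability $1-q$ their edge is lost for good. Gil and Zanette~\cite{GZ} studied these dynamics by simulation. The rigorous theory, and the name, are due to Eichhorn, Hermann and Seiler~\cite{EHS}. Besides lower bounds on the probability of segregation, they proved a consensus theorem \cite[Theorem~3.4]{EHS}: if the initial graph is complete and $1-q=O(N^{-\delta})$ for some $\delta>0$, then with high probability all $N$ individuals end up agreeing and the graph stays densely connected. This is the hardest result of their paper, and we know of no other proof. We give a short one, which needs only $q\to1$.

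\paragraph*{Challenges}
As in the model with rewiring analysed by Basu and Sly~\cite{BS}, opinions and edges influence each other, so the usual duality with coalescing random walks is unavailable. Here the total number of deletions before consensus is easy to bound. The danger is that they pile up at a few vertices, especially when the minority is small. Our proof bounds this risk directly. While the graph is dense and the minority has size $m$, a given vertex loses an edge in the next step with probability at most $4(1-q)/m$. The size of the minority follows a simple random walk, and along this walk the sum of $1/m$ has mean at most $N/q$. So each vertex loses only of order $(1-q)N$ edges.

\paragraph*{Structure of the paper}
Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} relates the argument to earlier work. The random walk is constructed in Section~\ref{sec:construction}, and the proofs are in Section~\ref{sec:proofs}. The proof of the consensus theorem uses only Sections~\ref{sec:construction} and~\ref{sec:consensus}.

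\section{Model and Notation}\label{sec:model}

Let $N\geq2$ and $q=q_N\in[0,1]$. The state at time $n$ consists of a simple graph $G_n$ on $\{1,\dots,N\}$ and an opinion in $\{0,1\}$ for each vertex. An edge is \emph{discordant} if its endpoints have different opinions. In each step a uniformly random discordant edge is selected. With probability $q/2$ both endpoints take opinion $1$, with probability $q/2$ both take opinion $0$, and with probability $1-q$ the edge is deleted. The process stops at the first time $\tabs$ at which there is no discordant edge. The index $\infty$ refers to the state at that time. We write
\begin{itemize}
\item $Z_n$ for the number of vertices with opinion $1$,
\item $M_n=Z_n\wedge(N-Z_n)$ for the size of the minority,
\item $L_n(x)$ for the number of edges at the vertex $x$ deleted in the first $n$ steps,
\item $\Dmin$ for the minimal degree of $G_\infty$.
\end{itemize}
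Following \cite{EHS}, the events of \emph{segregation} and of \emph{connected consensus} are
\[
\cA_N=\{M_\infty>0\}\qquad\text{and}\qquad
\cC_N=\{M_\infty=0\text{ and }G_\infty\text{ is connected}\}.
\]
On $\cA_N$ the final graph is necessarily disconnected. Our bounds are uniform over the permitted initial states. We therefore take the initial state to be deterministic; a random one is handled by conditioning.

\section{Main Results}\label{sec:results}

We first record the segregation bounds \cite[Theorems~3.1 and~3.2]{EHS}, since they show what a consensus theorem can achieve. For a standard Brownian motion $B$ and $x\geq0$, let
\[
\beta(x)=\IP\Big(\sup_{s\leq x}|B_s|<\tfrac12\Big).
\]
This is the limiting exit-time tail denoted by $\beta$ in \cite{EHS}. It is positive and continuous, with $\beta(0)=1$.

\begin{theorem}\label{thm:split}
Let $0\leq c'<c\leq\frac12$ and $M_0\geq cN$, with any initial graph. Suppose that $q_N=q\in(0,1)$ is constant, or that $q_N\to q=0$. Then
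\[
\liminf_{N\to\infty}\IP(M_\infty>c'N)\geq\beta\Big(\frac{q}{8(1-q)(c-c')^2}\Big).
\]
Taking $c'=0$ bounds $\IP(\cA_N)$ from below. In particular, $\IP(\cA_N)\to1$ if $q_N\to0$.
\end{theorem}

Thus, from a balanced start, consensus cannot have probability tending to one for any fixed $q<1$. Our main result shows that it does as soon as $q_N\to1$.

\begin{theorem}\label{thm:consensus}
Let $G_0$ be the complete graph, with arbitrary initial opinions. For all $N\geq2$, $q\in(0,1]$ and $\varepsilon\in(0,\frac14]$,
\begin{equation}\label{eq:main}
\IP\Big(\cC_N\text{ and }\max_xL_\infty(x)<\varepsilon N\Big)
\geq1-\frac{8(1-q)}{\varepsilon q}-Ne^{-\varepsilon N/6}.
\end{equation}
Consequently, if $q_N\to1$, then for every $\kappa\in(0,1)$,
\[
\lim_{N\to\infty}\IP\big(\cC_N\text{ and }\Dmin\geq\kappa N\big)=1.
\]
\end{theorem}

The case $1-q_N=O(N^{-\delta})$ of the last statement is \cite[Theorem~3.4]{EHS}. For fixed $q$, a weaker form of consensus, which tolerates $\varepsilon N$ exceptional vertices, has positive probability by \cite[Proposition~3.3]{EHS}. Our method gives this for connected consensus itself.

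\begin{proposition}\label{prop:fixed}
Fix $q,\kappa\in(0,1)$ and let $G_0$ be the complete graph, with arbitrary initial opinions. Then
\[
\liminf_{N\to\infty}\IP\big(\cC_N\text{ and }\Dmin\geq\kappa N\big)>0.
\]
\end{proposition}

Theorem~\ref{thm:consensus} and Proposition~\ref{prop:fixed} establish both parts of \cite[Conjecture~4.3]{EHS} for the complete graph.

\section{Discussion}\label{sec:discussion}

\subsection*{Comparison with the original proof}
Eichhorn, Hermann and Seiler slow the model down by sampling arbitrary pairs of vertices. The slowed model contains an autonomous graph process, whose connectivity and degrees they control through Erd\H{o}s--R\'enyi graphs. They must then show that the slowed opinion walk finishes before this graph thins out. To do so they couple its jumps to i.i.d.\ Bernoulli variables and run an induction over about $2/\delta$ scales of the minority size. The polynomial rate in their hypothesis keeps the number of scales bounded.

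We stay in the original time scale, where the walk jumps with the constant probability $q$. The single sum \eqref{eq:H} accounts for all scales at once. The slowed model, the auxiliary graph, the random graph estimates, the Bernoulli coupling and the induction are then all unnecessary.

\subsection*{Origin of the ingredients}
Two observations are taken from \cite{EHS}: the number of vertices with opinion $1$ is a lazy random walk that can be continued beyond absorption, and large degrees force many discordant edges. For $q=1$ the model is the oblivious protocol studied by Cooper, Dyer, Frieze and Rivera~\cite{CDFR}.

Lemma~\ref{lem:walk} is the classical estimate for the occupation times of a random walk in an interval. Combining a one-dimensional estimate of this kind with edge expansion is a known way to bound consensus times. See Aldous and Fill~\cite[Section~14.3]{AF} for static graphs, and Berenbrink, Giakkoupis, Kermarrec and Mallmann-Trenn~\cite{BGKM} and Rocha Avila, Dell and Lapinskas~\cite{RDL} for dynamic graphs with fixed degrees. The exponential supermartingale in Lemma~\ref{lem:graph} is the standard tool for comparing a sum of indicators with the sum of their conditional probabilities; see Freedman~\cite{Fre}. What we add is the use of one functional of the walk to control the losses of all vertices, so that the required expansion is maintained until consensus.

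The proof of Theorem~\ref{thm:split} is that of \cite{EHS} in condensed form, with Chebyshev's inequality replacing their central limit theorem for the number of deletions.

\subsection*{Other initial graphs}
Completeness of $G_0$ enters the proof of \eqref{eq:main} only through the cut bound \eqref{eq:cut}. Suppose instead that every set $U$ of at most $N/2$ vertices has at least $2\gamma N|U|$ edges to its complement in $G_0$, and let $0<\varepsilon\leq\gamma$. Then \eqref{eq:cut} holds with $\gamma$ in place of $\frac14$, and the same proof gives \eqref{eq:main} with $2/\gamma$ in place of $8$. We do not address the exact limit of $\IP(\cA_N)$ for fixed $q$, which is the subject of \cite[Conjecture~4.2]{EHS}.

\section{Construction}\label{sec:construction}

Put $p=1-q$. Let $\xi_1,\xi_2,\dots$ be independent, with values $1,-1,0$ taken with probabilities $q/2,q/2,p$. In step $n\leq\tabs$, select the discordant edge independently of $\xi_n,\xi_{n+1},\dots$. Give both endpoints opinion $1$ if $\xi_n=1$, give both opinion $0$ if $\xi_n=-1$, and delete the edge if $\xi_n=0$. Let $\cF_n$ be generated by $\xi_1,\dots,\xi_n$ and the edges selected up to time $n$. Define
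\[
S_n=Z_0+\xi_1+\dots+\xi_n,\qquad m_n=S_n\wedge(N-S_n),\qquad
\sigma=\inf\{n\geq0:m_n=0\}.
\]
Then $Z_n=S_n$ and $M_n=m_n$ for $n\leq\tabs$. As consensus leaves no discordant edge, $\tabs\leq\sigma$. If $q>0$, then $\sigma$ is almost surely finite, and we set
\begin{equation}\label{eq:H}
H=\sum_{n=0}^{\sigma-1}\frac1{m_n}.
\end{equation}
Note that $H$ depends only on the walk $S$, and not on the graph.

\section{Proofs}\label{sec:proofs}

\subsection{Proof for segregation}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix $t>\frac1{2(1-q)}$ and put $n_N=\lfloor tN^2\rfloor$ and $d=c-c'$. The number of zeros among $\xi_1,\dots,\xi_{n_N}$ has mean $((1-q)t+o(1))N^2$ and variance $O(N^2)$. By Chebyshev's inequality it exceeds $\binom N2$ with high probability. Each zero up to time $\tabs$ deletes an edge, so in that case $\tabs\leq n_N$. Hence
\[
\IP(M_\infty>c'N)\geq\IP\Big(\max_{n\leq n_N}|S_n-S_0|<dN\Big)-o(1).
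\]
If $q_N\to0$, Kolmogorov's inequality bounds the last probability from below by $1-q_Nt/d^2\to1$. If $q>0$ is constant, then by Donsker's theorem it converges to $\IP(\sup_{s\leq qt}|B_s|<d)=\beta(qt/(4d^2))$. Now let $t\downarrow\frac1{2(1-q)}$.
\end{proof}

\subsection{Proof of connected consensus}\label{sec:consensus}

From now on $q>0$ and $G_0$ is complete. The first lemma shows that $H$ is of order at most $N$. The second shows that the graph survives unless $pH$ is comparable to $N$ or larger.

\begin{lemma}\label{lem:walk}
We have
\[
\IE[H]\leq\frac2q\sum_{1\leq k\leq N/2}\frac{m_0\wedge k}{k}\leq\frac Nq.
\]
\end{lemma}

\begin{proof}
Fix an integer $1\leq k\leq N/2$ and let $V_k$ be the number of times $n<\sigma$ with $m_n=k$. Since $s\mapsto\min\{s,N-s,k\}$ is concave, $m_{n\wedge\sigma}\wedge k$ is a nonnegative supermartingale. If $n<\sigma$ and $m_n=k$, it cannot increase in the next step, and it drops by one with probability at least $q/2$. Summing the expected decrements gives $\frac q2\IE[V_k]\leq m_0\wedge k$. The claim follows because $H=\sum_kV_k/k$.
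\end{proof}

\begin{lemma}\label{lem:graph}
For $\varepsilon\in(0,\frac14]$,
\[
\IP\Big(\cC_N\text{ and }\max_xL_\infty(x)<\varepsilon N\Big)
\geq\IP(8pH\leq\varepsilon N)-Ne^{-\varepsilon N/6}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the first time at which $M_n=0$ or $\max_xL_n(x)\geq\varepsilon N$. As long as $\max_xL_n(x)<\varepsilon N$, every set $U$ of at most $N/2$ vertices is joined to its complement by at least
\begin{equation}\label{eq:cut}
|U|\,(N-|U|-\varepsilon N)\geq\tfrac14N|U|
\end{equation}
edges. So $G_n$ is connected and, taking for $U$ the minority, it has at least $NM_n/4$ discordant edges. In particular the process is not absorbed before $T$, whence $T\leq\tabs\leq\sigma$ and $M_n=m_n$ for $n\leq T$. If $\max_xL_T(x)<\varepsilon N$, then $M_T=0$ and $G_T$ is connected, so the event in the lemma occurs.

Fix a vertex $x$. At a time $n<T$ there are at least $Nm_n/4$ discordant edges, and at most $N$ of them contain $x$. Given $\cF_n$, the next step therefore deletes an edge at $x$ with probability at most $4p/m_n$. Thus, on $\{n<T\}$,
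\[
\IE\big[2^{L_{n+1}(x)}\,\big|\,\cF_n\big]
\leq2^{L_n(x)}\Big(1+\frac{4p}{m_n}\Big)\leq2^{L_n(x)}e^{4p/m_n}.
\]
This says that $2^{L_{n\wedge T}(x)}\exp\big(-4p\sum_{j<n\wedge T}1/m_j\big)$ is a nonnegative supermartingale, started at $1$. Fatou's lemma and $T\leq\sigma$ give $\IE[2^{L_T(x)}e^{-4pH}]\leq1$. By Markov's inequality,
\[
\IP\big(L_T(x)\geq\varepsilon N\text{ and }8pH\leq\varepsilon N\big)
\leq2^{-\varepsilon N}e^{\varepsilon N/2}\leq e^{-\varepsilon N/6},
\]
where we used $\log2>\frac23$. A union bound over $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
By Lemma~\ref{lem:walk} and Markov's inequality, $\IP(8pH>\varepsilon N)\leq8p/(\varepsilon q)$. With Lemma~\ref{lem:graph} this gives \eqref{eq:main}. For the second claim take $\varepsilon=(1-\kappa)/4$. The right side of \eqref{eq:main} tends to $1$ when $q_N\to1$, and on the event on the left, $\Dmin>N-1-\varepsilon N\geq\kappa N$ for large $N$.
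\end{proof}

This completes the proof of the consensus theorem. For fixed $q$ the same two lemmas apply, once we ask the walk to approach the boundary quickly.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Put $\varepsilon=(1-\kappa)/4$ and $a=\varepsilon/(8p)$. By Lemma~\ref{lem:graph} it suffices to show that $\liminf_N\IP(H\leq aN)>0$. Since $m_0\wedge k\leq\sqrt{m_0k}$, Lemma~\ref{lem:walk} gives $\IE[H]\leq\sqrt{8m_0N}/q$. So there is a constant $b>0$ such that $\IE[H]\leq aN/4$ whenever $m_0\leq bN$.

Let $\rho=\inf\{n\geq0:m_n\leq bN\}$ and $n_N=\lfloor abN^2/2\rfloor$. Whatever the starting point, $\xi_1+\dots+\xi_{n_N}\leq-N$ implies $\rho\leq n_N$. Hence $\liminf_N\IP(\rho\leq n_N)>0$ by the central limit theorem. On $\{\rho\leq n_N\}$, the terms of $H$ with $n<\rho$ sum to at most $n_N/(bN)\leq aN/2$. By the strong Markov property, the remaining terms have conditional mean at most $aN/4$ in total, so their sum is at most $aN/2$ with conditional probability at least $\frac12$. Therefore $\IP(H\leq aN)\geq\frac12\IP(\rho\leq n_N)$.
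\end{proof}

\begin{thebibliography}{9}
\bibitem{Fre}
D.~Freedman.
\newblock Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\newblock \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
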